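\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\h}{\mathbf H}
\newcommand{\Z}{\mathbf Z}
\newcommand{\p}{\mathbf P}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CN}{\mathcal N}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}

\title[Exact regularity of $\SLE_4$ and $\SLE_8$]{Lower envelopes and an almost sure invariance principle for the regularity of $\SLE_4$ and $\SLE_8$}
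\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kavvadias, Miller, and Schoug showed that the $\SLE_4$ uniformizing map and the $\SLE_8$ trace have logarithmic moduli of continuity, with exponents $1/3$ and $1/4$. We couple each curve with a single Poisson point process whose maxima almost surely approximate the modulus, at all small scales and on all subarcs at once. We deduce laws of the iterated logarithm with exact constants. The lower envelopes of the two moduli are $(\log\delta^{-1})^{-1/3}(\log\log\log\delta^{-1})^{-2/3}$ and $(\log\delta^{-1})^{-1/4}(\log\log\log\delta^{-1})^{-1/2}$, multiplied by a deterministic constant and by a power of the Minkowski content of the curve.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Chordal $\SLE_\kappa$ in the upper half-plane $\h$ is the curve generated by the Loewner equation $\partial_tg_t(z)=2/(g_t(z)-W_t)$, where $W$ is $\sqrt\kappa$ times a Brownian motion \cite{RS,LSW}. H\"older regularity breaks down at two values of $\kappa$. At $\kappa=4$ it fails for the conformal map onto one side of the curve. At $\kappa=8$ it fails for the curve itself in the capacity parameterization.

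Kavvadias, Miller, and Schoug \cite[Theorems~1.1 and~1.3]{KMS} found the exponents which govern these two cases. Write $d=1+\kappa/8$ and $L=\log\delta^{-1}$, and let $w(\delta)$ be the relevant modulus of continuity. They proved that a.s., for each $\zeta>0$, one has $w(\delta)=O(L^{-1/(2d)+\zeta})$ (away from the endpoints of the curve if $\kappa=4$), while
\begin{equation}\label{eq:kms}
\limsup_{\delta\to0}L^{1/(2d)+\zeta}w(\delta)=\infty .
\end{equation}
For $\kappa=8$ and away from the boundary, Yuan \cite{Y} sharpened the upper bound to $L^{-1/4}(\log L)^{2+\zeta}$. For the different problem of regularity in the natural parameterization, Holden and Yuan \cite{HY} found the modulus up to constants.

These results do not say how small $w(\delta)$ gets as $\delta\to0$, and they contain no exact constant for $w$. In this article we describe the whole function $w$ near $0$, almost surely and with errors which are a power of $L$ smaller than the main term.

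\subsection{Main results}
We begin with the two laws of the iterated logarithm. The first one holds on the entire disk, including near the endpoints of the curve.

\begin{theorem}\label{thm:4}
There is a deterministic constant $c_4\in(0,\infty)$ with the following property. Let $\eta$ be an $\SLE_4$ in $\D$ from $-i$ to $i$, and let $\varphi$ map $\D$ conformally onto the left component $\D_L$ of $\D\setminus\eta$, fixing $-i,-1,i$. Let $w(\delta)=\sup\{|\varphi(z)-\varphi(z')|:z,z'\in\D,\ |z-z'|\le\delta\}$. Then a.s.
\[
\liminf_{\delta\to0}w(\delta)(\log\delta^{-1})^{1/3}(\log\log\log\delta^{-1})^{2/3}=\big(c_4\operatorname{Cont}_{3/2}(\eta)\big)^{2/3},
\]
where $\operatorname{Cont}_{3/2}$ is the $3/2$-dimensional Minkowski content.
\end{theorem}

\begin{theorem}\label{thm:8}
There is a deterministic constant $c_8\in(0,\infty)$ with the following property. Let $\eta$ be an $\SLE_8$ in $\h$ from $0$ to $\infty$ with the capacity parameterization, and fix $T>0$. Let $w(\delta)=\sup\{|\eta(s)-\eta(t)|:s,t\in[0,T],\ |s-t|\le\delta\}$. Then a.s.
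\[
\liminf_{\delta\to0}w(\delta)(\log\delta^{-1})^{1/4}(\log\log\log\delta^{-1})^{1/2}=\big(c_8\operatorname{Area}(\eta([0,T]))\big)^{1/2}.
\]
\end{theorem}

Both theorems follow from one statement, for which we need some common notation. If $\kappa=4$, we parameterize $\eta$ by the capacity of its image in $\h$ and set $T=\infty$. Let $\Theta_t$ be the $3/2$-dimensional Minkowski content ($\kappa=4$) or the area ($\kappa=8$) of $\eta([0,t])$. The \emph{size} of a time interval $I$ is the length of the arc $\varphi^{-1}(\eta(I))$ if $\kappa=4$, and the length of $I$ if $\kappa=8$. We put
\[
w_{s,t}(\delta)=\sup\{\diam\eta(I): I\subseteq[s,t]\text{ is an interval of size at most }\delta\}.
\]
For $\kappa=8$ this is the usual modulus of continuity on $[s,t]$.

Let $\Pi$ be a Poisson point process on $(0,\infty)^3$ whose intensity gives mass
\begin{equation}\label{eq:intensity}
c_\kappa\,u\,r^{-d}\ell^{-1/2}\qquad\text{to}\qquad(0,u]\times(r,\infty)\times(\ell,\infty).
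\end{equation}
Define $M(u_1,u_2;L)=\max\{r:(u,r,\ell)\in\Pi,\ u_1\le u\le u_2,\ \ell\ge L\}$, with $\max\emptyset=0$.

\begin{theorem}\label{thm:main}
Let $\kappa\in\{4,8\}$. There are constants $c_\kappa\in(0,\infty)$ and $\alpha>0$, and a coupling of $\eta$ with $\Pi$, such that the following holds a.s. For all sufficiently large $L$ and all $0\le s<t\le T$, with $\epsilon=L^{-\alpha}$,
\begin{align*}
w_{s,t}(e^{-L})&\le M\big(\Theta_s-\epsilon,\Theta_t+\epsilon;(1-\epsilon)L\big)+\epsilon L^{-1/(2d)},\\
w_{s,t}(e^{-L})&\ge M\big(\Theta_s+\epsilon,\Theta_t-\epsilon;(1+\epsilon)L\big)-\epsilon L^{-1/(2d)}.
\end{align*}
For $(s,t)=(0,T)$, the same bounds hold for the modulus $w$ of Theorem~\ref{thm:4} or~\ref{thm:8}.
\end{theorem}

One process $\Pi$ serves for all scales, so we can compare the modulus with any monotone function.

\begin{corollary}\label{cor:gauge}
Let $\omega\colon[1,\infty)\to(0,\infty)$ be non-increasing. Put $\psi(L)=L^{-1/2}\omega(L)^{-d}$ and
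\[
\lambda_\omega=\inf\Big\{\lambda>0:\int_1^\infty e^{-\lambda\psi(L)}\frac{dL}{L}<\infty\Big\}\in[0,\infty].
\]
Then a.s., for all $0\le s<t\le T$,
\[
\liminf_{L\to\infty}\frac{w_{s,t}(e^{-L})}{\omega(L)}=\Big(\frac{c_\kappa(\Theta_t-\Theta_s)}{\lambda_\omega}\Big)^{1/d}.
\]
The limit superior of the same ratio is $0$ if $\int_1^\infty\psi(L)L^{-1}dL<\infty$, and is $\infty$ otherwise. For $(s,t)=(0,T)$ one may replace $w_{s,t}$ by $w$.
\end{corollary}

Theorems~\ref{thm:4} and~\ref{thm:8} are the case $\psi(L)=\log\log L$ for large $L$, in which $\lambda_\omega=1$. The constants $c_4$ and $c_8$ are obtained as limits, and we do not compute their values. We do not claim that $\Pi$ is independent of $\Theta$.

\subsection{Outline and proof strategy}
The modulus is attained in \emph{pockets}, regions which the curve almost disconnects. While a pocket is being closed, a certain function of the Loewner flow is a time-changed Brownian motion, and the logarithm of the inverse size of the pocket is about half of a first passage time. That a first passage time is responsible for the exponent $1/2$ in~\eqref{eq:intensity} was discovered in \cite{KMS}, where the Brownian motion comes from a quantum wedge. We find it in the forward Loewner flow, which we follow from a grid of points as in \cite{Y}.

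Section~\ref{sec:prelim} lists the known results that we use. Section~\ref{sec:lln} proves a law of large numbers for local functionals of the curve, using two-sided radial $\SLE$ in the spirit of \cite{LR}. In Section~\ref{sec:pockets} we define, at each spatial scale, a sequence of \emph{trials}, which are attempts to close a pocket. We show that they determine the modulus. In Section~\ref{sec:count} we count them. In Section~\ref{sec:coupling} we modify the trials of different scales so that they occupy disjoint sets of times. Knight's theorem then makes them exactly independent, and this produces $\Pi$. Section~\ref{sec:env} proves Corollary~\ref{cor:gauge} by a computation of the kind that is classical for maxima of independent variables \cite{RoSi}.

\subsection{Notation}
The letters $c,C$ denote positive constants which may change from line to line. The parameter $N$ ranges over $2,4,8,\dots$. A statement holds \emph{eventually} if a.s.\ it holds for all large $N$. By the Borel--Cantelli lemma this is the case if it fails with probability $O(N^{-c})$. For a time interval $I$, we write $\diam(I)=\diam\eta(I)$, we let $\Theta(I)$ be the increment of $\Theta$ over $I$, and we let $\ell(I)$ be the logarithm of the inverse of its size.

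\section{Preliminaries}\label{sec:prelim}

If $\kappa=8$, let $D=\h$ and let $\mathsf m$ be the identity. If $\kappa=4$, let $D=\D$ and let $\mathsf m\colon\D\to\h$ be the M\"obius map taking $-i,-1,i$ to $0,-1,\infty$. Let $(g_t)$, $W$, $(\CF_t)$ be the Loewner chain, driving function, and filtration of $\mathsf m(\eta)$. Write $H_t=D\setminus\eta([0,t])$, and let $T_z$ be the hitting time of $z$. For $z\in H_t$, let $Z_t(z)=g_t(\mathsf m(z))-W_t$ and $\theta_t(z)=\arg Z_t(z)$, and let $\Upsilon_t(z)$ be half the conformal radius of $H_t$ at $z$. Put $\tau_\rho(z)=\inf\{t:\Upsilon_t(z)\le\rho\}$.

\subsection{Known results}
Let $\mu$ be the image of $d\Theta$ under $\eta$. For $\kappa=8$ it is Lebesgue measure.

\begin{enumerate}[(F1)]
\item The function $\Theta$ is continuous and strictly increasing, $\Theta_T<\infty$, and $\mu$ transforms with the factor $|f'|^d$ under a conformal map $f$. For $\kappa=4$ see \cite{LR,Z3}.
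\item Almost surely, for each $\zeta>0$, every interval $I\subseteq[0,T+2]$ with $\diam(I)$ small enough satisfies $\Theta(I)\ge\diam(I)^{d+\zeta}$. If $\kappa=8$, then $\eta(I)$ moreover contains a ball of radius $\diam(I)^{1+\zeta}$. For $\kappa=8$ this follows from \cite[Lemma~7.1]{KMS}, scaling, and Borel--Cantelli. For $\kappa=4$ it is the H\"older continuity up to the boundary proved in \cite[Section~4]{Z3}, together with reversibility \cite{Z1} near $i$.
\item For $\SLE_4$ in $\h$, the Minkowski content of the curve in any ball of radius $R$ has second moment at most $CR^3$ \cite[Lemma~3.1]{Z3}. In the capacity parameterization, some H\"older seminorm of the curve on $[0,1]$ has a finite positive moment \cite{FT}.
\item $\SLE_4$ in $\h$ returns to $B(0,r)$ after hitting $\partial B(0,R)$ with probability at most $Cr/R$. Two-sided radial $\SLE_4$ in $\D$ through $0$, stopped at $0$, returns to $\partial B(0,R)$ after hitting $\partial B(0,r)$ with probability at most $C(r/R)^{1/2}$ \cite[Theorems~1.1 and~1.3]{FL}.
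\item For $\kappa=4$, let $G_t(z)=\hat c\,\Upsilon_t(z)^{-1/2}\sin\theta_t(z)$ be the Green's function. Let $\p_z^*$ be the law of two-sided radial $\SLE_4$ through $z$, that is, $\p$ weighted by this local martingale. For $\kappa=8$, let $G_t=1$ and $\p^*_z=\p$. For a stopping time $S$ and a non-negative function $F(z)$ of $z$ and $\eta|_{[0,T_z]}$,
\[
\E\Big[\int_{\{T_z>S\}}F(z)\,\mu(dz)\,\Big|\,\CF_S\Big]=\int_{H_S}G_S(z)\,\E_z^*[F(z)\mid\CF_S]\,dz .
\]
For $\kappa=8$ this is Fubini's theorem. For $\kappa=4$ it is the decomposition of \cite{Z2} (see also \cite{F}) combined with the domain Markov property.
\end{enumerate}

Under $\p_z^*$ and in the time $-\log\Upsilon_t(z)$, the process $\theta(z)$ has generator $\partial^2+\cot\theta\,\partial$ if $\kappa=8$, and $\frac12\partial^2+\cot\theta\,\partial$ if $\kappa=4$. It is thus the polar angle of a Brownian motion on a sphere. So its transition density relative to the invariant law is bounded below at time $1$, and tends to $1$ uniformly and exponentially fast.

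Suppose that $\kappa=4$. By (F1) and (F3), $\E\mu(B(x,2R))^2\le CR^3$ if $|x-i|\ge10R$. Since $G_0(z)\le C(1-|z|)^{-1/2}$, we also have $\E\mu(B(i,20R))\le CR^{3/2}$. Summing over a grid of $O(R^{-2})$ points $x$ gives
\begin{equation}\label{eq:ball}
\E\sup_x\mu(B(x,R))\le CR^{1/2}.
\end{equation}
Hence, for both values of $\kappa$, a.s.
\begin{equation}\label{eq:upperTheta}
\Theta(I)\le\diam(I)^{1/3}\quad\text{whenever $\diam(I)$ is small enough.}
\end{equation}

\subsection{Brownian motions in the Loewner flow}
For $\kappa=8$, let $v_t(z)=\operatorname{arsinh}(\re Z_t/\im Z_t)$ and $q_t=8\int_0^t|Z_s|^{-2}ds$. (This coordinate appears for the reverse flow in \cite{L}.) Note that $|v_t(z)|$ is the hyperbolic distance from $Z_t$ to the imaginary axis. It\^o's formula gives
\begin{equation}\label{eq:flow8}
dv_t=-\frac{dW_t}{|Z_t|},\qquad |Z_t|=e^{-q_t/4}\im(z)\cosh v_t,\qquad d\log\Upsilon_t=-\tfrac12\sech^2(v_t)\,dq_t .
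\end{equation}
So $v$ is a standard Brownian motion in the clock $q$, and $q_t\to\infty$ as $t\uparrow T_z$.

For $\kappa=4$ and $s\le t$, let $X_t^s$ be the distance from $W_t$ to the image under $g_t\circ\mathsf m$ of the left side of $\eta(s)$. It decreases in $s$. Given $\CF_s$, the process $X^s/2$ is a two-dimensional Bessel process started from $0$. For $s<s'$,
\begin{equation}\label{eq:flow4}
d\log X_t^s=\frac{dW_t}{X_t^s},\qquad d\log(X_t^s-X_t^{s'})=-\frac{2\,dt}{X_t^sX_t^{s'}}.
\end{equation}
The same formulas hold for the flows of points of the negative real axis.

We use three standard facts about Brownian motion. The time to descend a distance $b$ exceeds $y$ with probability at most $b/\sqrt y$. The jumps of the first passage process form a Poisson process, and jumps larger than $y$ occur at rate $\sqrt{2/(\pi y)}$. Finally, a non-negative additive functional of a killed Brownian motion whose mean is at most $b$ from every starting point has an exponential tail on the scale $b$.

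\section{A law of large numbers for local observables}\label{sec:lln}

Throughout this section $U\subseteq D$ is a bounded Borel set. The constants $C$ may depend on $U$, but the exponents do not. We first show that few points are approached before a stopping time and hit after it.

\begin{lemma}\label{lem:layer}
For every stopping time $S$ and $\rho\in(0,1)$, we have $\E\mu\{z\in U:\tau_\rho(z)\le S<T_z\}\le C\rho^c$.
\end{lemma}

\begin{proof}
Suppose that $\kappa=4$. The points within distance $\rho^{1/4}$ of $\partial\D$ have expected mass $O(\rho^{1/8})$. For any other $z$, (F4) shows that $\eta([\tau_\rho(z),T_z])$ leaves $B(z,\rho^{1/2})$ with $\p_z^*$-probability $O(\rho^{1/4})$. By (F5), the points for which this happens have expected mass $O(\rho^{1/4})$. The remaining points of our set lie in $B(\eta(S),\rho^{1/2})$, and~\eqref{eq:ball} applies.

Suppose that $\kappa=8$. We use a mean porosity argument (compare \cite{KR}). We may discard the points with $\im z<\rho^{1/2}$. Fix a large integer $n$. Call $k$ \emph{good} for $z$ if $\eta([0,\tau_{e^{-k-n}}(z)])$ contains a ball of radius $e^{-k-n}$ centered in $B(z,e^{-k})$.

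We claim that $k$ is good with conditional probability at least $c$ given $\CF_{\tau_{e^{-k}}}$, whenever $e^{-k}\le\im z$. Map $H_{\tau_{e^{-k-1}}}$ to $\D$ with $z\mapsto0$. By (F2), the image curve a.s.\ fills a ball in $B(0,1/100)$ before it reaches $0$. By Koebe's distortion theorem, the probability that $k$ is good is therefore at least a function $p_n(\theta_{\tau_{e^{-k-1}}})$, where $p_n\to1$ pointwise. The conditional law of this angle dominates a fixed multiple of the invariant law. This proves the claim for large $n$.

Apply the claim to the multiples $k$ of $n$. With probability $1-O(\rho^c)$, at least $c\log\rho^{-1}$ values of $k$ with $\rho\le e^{-k-n}$ and $e^{-k}\le\rho^{1/2}$ are good. Consider such a point $z$, and suppose that $\tau_\rho(z)\le S<T_z$. For each good $k$, the center of the ball lies in a Whitney square $Q$ of the interior of $\eta([0,S])$ whose side is comparable to $e^{-k}$. Thus $z$ lies in the dilated square $AQ$ for at least $c\log\rho^{-1}$ such squares, where $A=A(n)$.

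The squares which arise in this way are disjoint and lie in a fixed bounded set $U'$. Let $f\ge0$, let $f^*$ be its maximal function, and let $p\ge2$ have conjugate exponent $p'$. As in \cite{B},
\[
\int f\sum_Q\one_{AQ}\le CA^2\int_{U'}f^*\le CA^2p\,|U'|^{1/p}\|f\|_{p'} ,
\]
with $C$ absolute. By duality, $\exp(c\sum_Q\one_{AQ})$ has bounded integral over $U$. Hence the points under consideration have area at most $C\rho^c$.
\end{proof}

If $\Upsilon_0(z)>\rho$, let $\phi_z\colon H_{\tau_\rho(z)}\to B(0,2\rho)$ be the conformal map taking $z$ to $0$ and the tip of the curve to $2\rho$. Then $|\phi_z'(z)|=1$. An \emph{observable at scale $\rho$} is a fixed Borel function, with values in $[0,1]$, of the angle $\theta_{\tau_\rho}(z)$ and the unparameterized curve $\phi_z(\eta|_{[\tau_\rho,T_z]})$. We denote its value by $F(z)$, and put $F(z)=0$ if $\Upsilon_0(z)\le\rho$. Let $\langle F\rangle$ be its $\p_z^*$-mean when the angle has the invariant law.

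\begin{proposition}\label{prop:lln}
There is $\alpha_0>0$ such that for every observable $F$ at scale $\rho$, with probability at least $1-C\rho^{\alpha_0}$,
\[
\sup_{t\ge0}\Big|\int_{U\cap\{T_z\le t\}}(F(z)-\langle F\rangle)\,\mu(dz)\Big|\le\rho^{\alpha_0}.
\]
The constant $C$ does not depend on $F$.
\end{proposition}

\begin{proof}
Let $\Sigma_t$ be the integral. For a stopping time $S$, let $P_S=\E[\Sigma_\infty-\Sigma_S\mid\CF_S]$. If $\Upsilon_S(z)>\rho^{1/2}$, the mixing of the angle gives $\E_z^*[F(z)\mid\CF_S]=\langle F\rangle+O(\rho^c)$. So (F5) and Lemma~\ref{lem:layer} give $\E|P_S|\le C\rho^{c_1}$ for some $c_1>0$.

Let $\epsilon=\rho^{c_1/3}$. Let $S_k$ be the first time at which $\mu(U\cap\{T_z\le t\})=k\epsilon$, or $\infty$ if there is none. Put $\xi_k=\Sigma_{S_{k+1}}-\Sigma_{S_k}$ for $0\le k\le\epsilon^{-2}$. The process $\Sigma$ varies by at most $\epsilon$ on $[S_k,S_{k+1}]$, and $\sum_k\E\xi_k^2\le\epsilon\,\E\mu(U)$. By Doob's inequality, the maximal partial sum of the terms $\xi_k-\E[\xi_k\mid\CF_{S_k}]$ is $O(\epsilon^{1/2})$ in $L^2$. Moreover,
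\[
\sum_k\E\big|\E[\xi_k\mid\CF_{S_k}]\big|\le\sum_k\big(\E|P_{S_k}|+\E|P_{S_{k+1}}|\big)\le C\epsilon .
\]
The intervals $[S_k,S_{k+1}]$ cover all times unless $\mu(U)\ge\epsilon^{-1}$, which has probability $O(\epsilon)$. Markov's inequality completes the proof.
\end{proof}

\section{Main estimates}\label{sec:pockets}

Fix $a>0$, sufficiently small in terms of $\alpha_0$ and absolute constants, and set
\[
K=(\log N)^2,\qquad h=h_N=N^{100a}.
\]

\subsection{Markers}
At scale $N$ we use a horizon $t_N$ and polynomially many \emph{markers} $x$. Each marker has a position, a period during which it is \emph{active}, a \emph{height} $\beta^x_t$, and a clock $q^x_t$ which starts when it becomes active.

\step{The case $\kappa=8$.} Let $t_N=T+1$. The markers are the points $x$ of $N^{-5}\Z^2\cap\h\cap B(0,K)$, and the position of $x$ is $x$. We put $\beta_t^x=|v_t(x)|$ and $\dot q^x_t=8|Z_t(x)|^{-2}$. A marker is active from time $0$ until the first time at which both $\Upsilon_t(x)\le N^{-4}$ and $\beta^x_t\le1$. It is \emph{sparse} if it lies in $2^{-\lceil1.5\log_2N\rceil}\Z^2$. An interval $I$ \emph{carries} $x$ if $B(x,N^{-3})\subseteq\eta(I)$.

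By (F2), $\eta([0,s])$ is the closure of its interior, so it does not meet the interior of $\eta([s,\infty))$. Therefore a marker carried by $I$ is active at the left endpoint of $I$ and has $T_x\in I$.

\step{The case $\kappa=4$.} Let $t_N=N^{10}$. By (F3) and scaling, we can fix an integer $C_1$ so that, with $\delta_N=N^{-C_1}$, eventually every interval in $[0,2t_N]$ of length $4\delta_N$ has $\diam(I)\le N^{-3}$. The markers are the times $x\in\delta_N\Z\cap[0,t_N]$, and the position of $x$ is $\eta(x)$. We put $\beta_t^x=-\log X_t^x$ and $\dot q_t^x=4(X_t^x)^{-2}$. A marker is active during $[x+\delta_N,2t_N]$. The \emph{sparse} markers are $x_0=0$ and, inductively, the first marker $x_{i+1}>x_i$ with $\diam([x_i,x_{i+1}])\ge N^{-3/2}$. An interval $I$ \emph{carries} $x$ if $[x,x+\delta_N]\subseteq I$.

\smallskip
In both cases the height, in the clock $q^x$, is a Brownian motion or its absolute value. By (F2), eventually there are at most $N^{1.6d}$ sparse markers. Also, eventually
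\begin{equation}\label{eq:carry}
\text{every interval $I$ with $\diam(I)\ge N^{-2}/4$ carries a marker,}
\end{equation}
provided $I\subseteq[0,T+2]$ if $\kappa=8$ and $I\subseteq[0,t_N]$ if $\kappa=4$. The successive \emph{excursions} of a marker are the time intervals from a hit of height $2h$ to the next hit of height $3h/2$.

\begin{lemma}\label{lem:one}
There is a constant $C_2$ such that eventually the following hold for all markers $x$.
\begin{enumerate}[(a)]
\item At activation $|\beta^x|\le K$. While $x$ is active, $q^x\le N^{C_2}$. Over the active period, $\beta^x\ge-K$ if $\kappa=4$, and $\int\sech^2(\beta^x)\,dq^x\le K$ if $\kappa=8$.
\item If $x$ is active at time $t$ and $t'\ge t$, then $|\beta_{t'}^x-\beta^x_t|\le K(1+(q_{t'}^x-q_t^x)^{2/3})$.
\item While active, $x$ spends at most $Kh^2$ units of $q^x$-time at heights below $7h$.
\item If $x$ is sparse, then it spends at most $N^{1.9d}$ units of $q^x$-time active and outside its longest excursion.
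\end{enumerate}
\end{lemma}

\begin{proof}
For $\kappa=8$ the initial height is $O(\log N)$. For $\kappa=4$, since $X^x/2$ is a Bessel process, there is $C_0$ such that eventually all markers have $X^x\ge N^{-C_0}$ at activation and $X^x<N^{C_0}$ up to time $2t_N$.

Define a \emph{success} to be a hit of height $-C_0\log N$ if $\kappa=4$, and a stay of one unit of $q^x$-time at heights at most $1$ if $\kappa=8$. An active marker has at most $C\log N$ disjoint successes. For $\kappa=8$ this is because each success decreases $\log\Upsilon$ by a constant, by~\eqref{eq:flow8}.

From any height below $7h$, a success occurs within $q^x$-time $h^2$ with probability at least $c$. From height $3h/2$, a success occurs before the next excursion with probability at least $c$. So, outside an event of probability $Ce^{-cK}$, (c) holds and $x$ begins at most $K$ excursions while active. Each excursion lasts longer than $y$ with conditional probability at most $h/\sqrt y$. A union bound gives $q^x\le N^{C_2}$. Part (b) then follows from Gaussian tail bounds and a union bound over integer values of the two clock times.

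For $\kappa=8$, the integral in (a) is $O(\log N)$ up to time $\tau_{N^{-4}}(x)$, by~\eqref{eq:flow8}. The remainder has an exponential tail, since its mean is at most $\int_1^\infty2(y-1)\sech^2y\,dy$.

Two of the first $K$ excursions of a given marker last longer than $N^{1.8d}$ with probability at most $K^2h^2N^{-1.8d}$. We sum this over the first $N^{1.6d}$ sparse markers, which for $\kappa=4$ are stopping times. Together with (c), this gives (d).
\end{proof}

By (b), eventually
\begin{equation}\label{eq:climb}
\text{a climb from height at most $K$ to height $\beta\ge K^5$ takes $q^x$-time at least $10\beta$.}
\end{equation}
For $\kappa=8$, (b) and~\eqref{eq:flow8} show that $\log|Z(x)|$ changes by $-y/4+O(K(1+y^{2/3}))$ during $y$ units of $q^x$-time. Recall that $dt=|Z|^2dq/8$. If $x$ is active at time $t$ and $q^x_{t'}=q^x_t+1$, it follows that
\begin{equation}\label{eq:life}
e^{-CK}|Z_t(x)|^2\le t'-t\le T_x-t\le e^{CK^3}|Z_t(x)|^2 .
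\end{equation}

\subsection{Only one pocket is closed at a time}
The next lemma shows that all markers at a large height move together.

\begin{lemma}\label{lem:two}
Eventually the following holds. Suppose that $x,y$ are active at time $t$ and that $\beta_t^x\ge2K^5$. Then either $\beta_t^y<K^5$, or $y$ is \emph{tied} to $x$, meaning that
\[
|\beta_t^y-\beta_t^x|\le K^2\quad\text{and}\quad|\dot q^y_t/\dot q^x_t-1|\le N^{-1}.
\]
If $\kappa=4$ and $y>x$, then $y$ is tied to $x$. If $\kappa=8$, then $y$ is tied to $x$ exactly when $T_y-t\le e^{K^4}|Z_t(x)|^2$, and in that case their hyperbolic distance in $H_t$ is at most $K^2$.
\end{lemma}

\begin{proof}
Suppose that $\kappa=4$. It suffices to treat $x<y$ with $\beta:=\beta_t^x\ge K^5$. When $y$ is activated, we have $\beta^x\le\beta^y\le K$ and $X^x-X^y\le e^K$. By~\eqref{eq:flow4}, $\log(X^x-X^y)$ decreases at rate at least $\dot q^x/2$. So~\eqref{eq:climb} gives $X_t^x-X_t^y\le e^{K-5\beta}\le e^{-\beta}X_t^x$, which proves the lemma.

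Now suppose that $\kappa=8$. For $x\ne y$ put
\[
\lambda_t=\log\frac{|Z_t(y)|}{|Z_t(x)|},\qquad\Lambda_t=\log\frac{|Z_t(x)-Z_t(y)|^2}{\im Z_t(x)\im Z_t(y)} .
\]
The hyperbolic distance between $x$ and $y$ is at most $\max(\Lambda_t,0)+2$. Also $|\lambda_0|\le K$ and $\Lambda_0\le K$.

\step{Step 1. A bound on the hyperbolic distance.} We claim that eventually, while both markers are active,
\begin{equation}\label{eq:hyp}
\Lambda_t\le4|\lambda_t|+CK .
\end{equation}
Write $\xi=1/Z_t(x)$, $\zeta=1/Z_t(y)$, $\mathcal E=(\im\xi)^2+(\im\zeta)^2$, and $V_t=\int_0^t|\xi-\zeta|^2ds$. Lemma~\ref{lem:one}(a) gives $\int_0^t\mathcal E\,ds\le K$. The Loewner equation gives $\dot\Lambda=2|\xi-\bar\zeta|^2\le2|\xi-\zeta|^2+4\mathcal E$. Hence $\Lambda_t\le2V_t+5K$.

To bound $V$, let $\chi=|\xi-\zeta|^2/|\xi\zeta|$, $\Phi=\log(1+\chi)$, and $p=\chi/(1+\chi)$. By It\^o's formula,
\[
d\log\chi=2\re[(\xi-\zeta)^2]\,dt+\re(\xi+\zeta)\,dW .
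\]
So the drift of $\Phi$ is at least $2p|\xi-\zeta|^2+4p(1-p)|\xi+\zeta|^2-10\mathcal E$. Its martingale part $\mathfrak n$ satisfies $d\langle\mathfrak n\rangle\le8p^2|\xi+\zeta|^2dt$. We also have
\[
(4/\chi-1)|\xi-\zeta|^2\le|\xi+\zeta|^2\le(4/\chi+1)|\xi-\zeta|^2 .
\]
Treating $\chi\ge1$ and $\chi<1$ separately, we see that the drift is at least $|\xi-\zeta|^2-10\mathcal E$. We also get $\langle\mathfrak n\rangle\le32V$. With probability at least $1-e^{-K/32}$, we have $\mathfrak n\ge-K-\langle\mathfrak n\rangle/64$ at all times, and then $\Phi_t\ge V_t/2-11K$. Since $\Phi_t\le|\lambda_t|+2$, a union bound over $x,y$ proves~\eqref{eq:hyp}.

\step{Step 2. Comparable markers are tied.} Suppose that $\beta:=\beta_t^x\ge K^4$ and $|\lambda_t|\le\beta/10$. Then $\Lambda_t\le\beta/2$. Moreover $\im Z_t(x)\le2e^{-\beta}|Z_t(x)|$ and $\im Z_t(y)\le e^{\beta/10}|Z_t(x)|$. Therefore $|Z_t(y)/Z_t(x)-1|\le e^{-\beta/6}$. In particular $|\lambda_t|\le1$, and~\eqref{eq:hyp} bounds the hyperbolic distance by $CK$. This also bounds the difference of the heights. Thus $y$ is tied to $x$, and $T_y-t\le e^{K^4}|Z_t(x)|^2$ by~\eqref{eq:life}.

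\step{Step 3. The other cases.} Suppose that $\beta\ge K^5$ and $\lambda_t<-\beta/10$. Choose $t'<t$ with $\lambda_{t'}=-K^4$. By~\eqref{eq:life}, the marker $y$ is hit before $q^x$ has advanced by one unit from time $t'$. Since $t<T_y$, Lemma~\ref{lem:one}(b) gives $\beta_{t'}^x\ge\beta-2K\ge10K^4$. Step~2 then gives $|\lambda_{t'}|\le1$, a contradiction.

So if $\beta\ge K^5$, then either $|\lambda_t|\le1$ or $\lambda_t>\beta/10$. In the second case $T_y-t>e^{K^4}|Z_t(x)|^2$ by~\eqref{eq:life}. In that case we also have $\beta_t^y<K^5$, as we see by applying the same dichotomy with $x$ and $y$ exchanged.
\end{proof}

\subsection{Trials}
Let $\sigma_0'=0$. Let $\sigma_k$ be the first time in $[\sigma_{k-1}',t_N]$ at which an active marker has height $h$. If there is no such time, the sequence stops. The first such marker, in a fixed order, is the \emph{leader}. Let $\sigma_k'$ be the next time at which the leader has height $h/2$. We call $[\sigma_k,\sigma_k']$ a \emph{trial} at scale $N$, and we often drop the index $k$.

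During a trial, $\beta$ and $q$ denote the height and the clock of the leader. The \emph{duration} is $Q=q_{\sigma'}-q_\sigma$. The \emph{core} is the set of active markers of height at least $h/2$ at time $\sigma$. We let $R$ be the diameter of the set of their positions.

Note that $R$ is $\CF_\sigma$-measurable. Given $\CF_\sigma$, the path of $\beta$ in the clock $q$ is a Brownian motion from $h$ stopped at $h/2$. So if we select the trials for which $R$ lies in a given set, their paths form an initial segment of an i.i.d.\ sequence.

For a time $t$ in a trial with leader $x$, the pocket is the image of the time interval
\[
\CI_t=[\min(\text{core}),\,t]\quad(\kappa=4),\qquad\CI_t=[t,\,t+e^{K^4}|Z_t(x)|^2]\quad(\kappa=8).
\]

\begin{lemma}\label{lem:pocket}
Eventually the following hold.
\begin{enumerate}[(i)]
\item Throughout a trial, the core markers are active and tied to the leader, and all other active markers have height less than $K^5$. If $\kappa=4$, then no trial contains a multiple of $\delta_N$.
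\item If $t\le t_N$ and an active marker $y$ has $\beta_t^y\ge3h/2$, then $t$ lies in a trial whose core contains $y$.
\item Throughout a trial, $e^h\le\dot q\le\exp(N^{C_2+1})$.
\item For $t$ in a trial, every marker carried by $\CI_t$ is in the core. The core positions form an $N^{-2}/4$-dense subset of $\eta(\CI_t)$. In particular, $R\le\diam(\CI_t)\le R+N^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two alternatives in Lemma~\ref{lem:two} are separated by a gap in height, so by continuity no marker switches between them during a trial. For $\kappa=8$, markers are deactivated only at heights at most $1$. For $\kappa=4$, a marker activated during a trial would be tied to the leader and yet have height at most $K$, which is impossible. This proves (i).

For (ii), consider the last time before $t$ at which $\beta^y=h$. It lies in a trial by construction. By (i), $y$ is in the core, and the trial cannot end while $\beta^y\ge h$.

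Part (iii) follows from Lemma~\ref{lem:one}(a),(b). For $\kappa=4$ we use $\dot q=4e^{2\beta}$. For $\kappa=8$ we use~\eqref{eq:flow8} and~\eqref{eq:climb}, which give $|Z_t(x)|^2\le e^{-2\beta}$. Part (iv) follows from the last two sentences of Lemma~\ref{lem:two} and from~\eqref{eq:carry}.
\end{proof}

\subsection{Trials determine the modulus}
For $\kappa=4$ we must first pass from time $t_N$ to the final domain. We extend the notion of size to any arc $A$ of $\partial\D_L$, as the length of $\varphi^{-1}(A)$. Let $\Delta_t(A)$ be the length of $g_t(\mathsf m(A))$, where we take the left side of the curve.

\begin{lemma}\label{lem:size}
Let $\kappa=4$. Eventually the following hold.
\begin{enumerate}[(a)]
\item $\diam([t_N/4,\infty])\le N^{-2}$.
\item $|\ell(I)+\log\Delta_{t_N}(\eta(I))|\le N^{1/5}$ for all intervals $I\subseteq[0,t_N/2]$.
\item Every arc of $\partial\D\cap\partial\D_L$ of diameter at least $N^{-2}$ has size at least $\exp(-N^{1/5})$.
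\end{enumerate}
Consequently, a.s.\ for all large $L$,
\begin{equation}\label{eq:disk}
w_{0,\infty}(e^{-L})\le w(e^{-L})\le w_{0,\infty}(e^{-L+3\sqrt L})+L^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We work in $\h$. By time $t_N/4$ the curve has left $B(0,N^5/2)$, because of its capacity. By (F4), eventually it does not return to $B(0,N^3)$. This gives (a).

Let $X$ be the flow of the point $-N^{-3}$. In the clock $4\int X^{-2}dt$, the process $\log X$ is a Brownian motion started from $-3\log N$, and eventually it stays below $K$ until time $t_N$. So eventually this clock is at most $N^{1/10}$ at time $t_N$. By monotonicity,
\begin{equation}\label{eq:real}
g_{t_N}'(x)\ge\exp(-N^{1/10})\quad\text{for all }x\le-N^{-3}.
\end{equation}

Let $\Gamma$ be the boundary arc which runs from the real point $-t_N$ through $0$ to the position of the curve at time $t_N/2$. For $t\ge t_N$, let $X_t<X_t'$ now be the distances from $W_t$ to the endpoints of $g_t(\Gamma)$. Eventually $1\le X_{t_N}<X'_{t_N}\le t_N^2$. By~\eqref{eq:flow4}, $\lambda=\log(X'/X)$ is a positive local martingale, which then starts below $K$. Moreover,
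\[
V:=\int_{t_N}^\infty\big(X_t^{-2}-(X'_t)^{-2}\big)\,dt=\frac14\int_{t_N}^\infty\coth(\lambda_t/2)\,d\langle\lambda\rangle_t .
\]
The process $\lambda$ reaches $N^{1/20}$ with probability at most $KN^{-1/20}$. The part of $V$ accumulated before it does so has mean at most $\int_0^{N^{1/20}}(K\wedge y)\coth(y/2)\,dy\le CKN^{1/20}$. So eventually $V\le N^{1/10}$.

By~\eqref{eq:flow4}, for $A\subseteq\Gamma$ the quantity $\log(\Delta_t(A)/\Delta_t([-1,0]))$ changes by at most $2V$ after time $t_N$. As $t\to\infty$, the harmonic measures of boundary arcs seen from a fixed point of the left domain converge. So this ratio converges to the length of $f(A)$, where $f=\mathsf m\circ\varphi^{-1}\circ\mathsf m^{-1}$ fixes $-1,0,\infty$.

By~\eqref{eq:real}, $\exp(-2N^{1/10})\le\Delta_{t_N}([-1,0])\le1$. Hence $f(A)$ has length $\Delta_{t_N}(A)\exp(O(N^{1/10}))$. Taking $A=\Gamma$ shows that $|f|\le\exp(O(N^{1/10}))$ on $\Gamma$. So $\mathsf m^{-1}$ distorts lengths on $f(\Gamma)$ by a factor $\exp(O(N^{1/10}))$. This gives (b). It also gives (c), by~\eqref{eq:real}, since an arc as in (c) contains a subinterval of $[-t_N,-N^{-3}]$ of length $N^{-3}$.

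The first inequality in~\eqref{eq:disk} is clear. For the second, let $|z-z'|\le e^{-L}$. If $1-|z|\ge e^{-L+\sqrt L}$, then $|\varphi(z)-\varphi(z')|\le Ce^{-\sqrt L}$ by the Schwarz--Pick lemma. Otherwise there is an arc of length $e^{-L+3\sqrt L}$ which has harmonic measure $1-O(e^{-\sqrt L})$ from both points. Then $|\varphi(z)-\varphi(z')|$ exceeds the diameter of its image by at most $Ce^{-\sqrt L}$. This image consists of an arc of $\eta$ and an adjacent arc of $\partial\D$, either of which may be empty. The latter has diameter $O(L^{-2})$, by (c) with $N\asymp L$.
\end{proof}

\begin{lemma}\label{lem:link}
Eventually the following hold.
\begin{enumerate}[(a)]
\item For each trial with $R\ge1/(2N)$ and $Q\ge N^{1.9d}$, there is an interval $I\subseteq\CI_\sigma$ with $\diam(I)\ge R-N^{-2}$ and $\ell(I)\ge(1-N^{-a})Q/2$.
\item For each interval $I\subseteq[0,T+1]$ with $\diam(I)\ge3/(4N)$ and $\ell(I)\ge N^{1.95d}$, there is a trial with $\CI_\sigma\cap I\ne\emptyset$, $R\ge\diam(I)-N^{-4/3}$, and $Q/2\ge(1-N^{-a})\ell(I)$.
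\end{enumerate}
\end{lemma}

\begin{proof}
We use throughout that an excursion of an active marker $x$ which begins before $t_N$ lies in one trial whose core contains $x$. This is Lemma~\ref{lem:pocket}(i),(ii).

\step{The case $\kappa=8$.} For (a), take $I=[\sigma',\max_{y\in\text{core}}T_y]$. Its image contains the core. By Lemma~\ref{lem:two} and~\eqref{eq:flow8}, its length is at most $K^2\exp(K^4+h-Q/2)$.

For (b), let $s$ be the left endpoint of $I$. By (F2), $I$ carries a sparse marker $x$. Then $T_x-s\le e^{-\ell(I)}$, so~\eqref{eq:life} and~\eqref{eq:flow8} give $q_s^x\ge2\ell(I)-CK$. By Lemma~\ref{lem:one}(d), the longest excursion of $x$ begins before $s$ and lasts at least $2\ell(I)-2N^{1.9d}$. The trial which contains it has the required duration. It also has $q_\sigma^x\le N^{1.9d}$, so that $|Z_\sigma(x)|^2\ge e^{-\ell(I)}$. Hence $I\subseteq[\sigma,T_x+e^{-\ell(I)}]\subseteq\CI_\sigma$ by~\eqref{eq:life}. Lemma~\ref{lem:pocket}(iv) gives the bound on $R$.

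\step{The case $\kappa=4$.} For (a), let $x=\min(\text{core})$, $y=\max(\text{core})\wedge(t_N/2)$, and $I=[x,y]$. Lemma~\ref{lem:size}(a) gives the bound on the diameter. The difference $X^x-X^y$ is at most $e^K$ and decreases in time. Its logarithm drops by at least $(1-N^{-1})Q/2$ during the trial, which ends before $t_N$. Now apply Lemma~\ref{lem:size}(b).

For (b), let $x$ be the first sparse marker and $y$ the last marker in $I\cap[0,t_N/2]$. Then $\diam([x,y])\ge\diam(I)-2N^{-3/2}$ and $\ell([x,y])\ge\ell(I)$. Put $\Delta_t=X_t^x-X_t^y$ and $P=q_{t_N}^x-q_y^x$. Let $t_0$ be the last time in $[y,t_N]$ at which $\Delta_t\ge X_t^x/N$. After $t_0$, $\log\Delta$ decreases at rate at most $(1+2/N)\dot q^x/2$. Also $\beta_y^x\le\beta_y^{y-\delta_N}\le K$. So Lemma~\ref{lem:one}(b) gives
\[
-\log\Delta_{t_N}\le\log N+K+K(1+P^{2/3})+(1+2/N)P/2 .
\]
By Lemma~\ref{lem:size}(b), $P/2\ge(1-N^{-1/2})\ell(I)$. By Lemma~\ref{lem:one}(d), an excursion of $x$ which meets $[y,t_N]$ lasts at least $P-N^{1.9d}$. The trial which contains it has the required duration. This trial does not contain the time $y$, so it starts after $y$. Thus $[x,y]\subseteq\CI_\sigma$, and Lemma~\ref{lem:pocket}(iv) applies.
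\end{proof}

\section{Counting trials}\label{sec:count}

Let $\CN(r,t)$ be the number of trials at scale $N$ with $\sigma\le t$ and $R>r$. The purpose of this section is to show that these trials occur at a constant rate with respect to $\Theta$.

\begin{proposition}\label{prop:count}
There is a deterministic $c_0\in(0,\infty)$, depending only on $\kappa$, such that eventually
\[
|h\,r^d\CN(r,t)-c_0\Theta_t|\le h^{-1/4}\quad\text{for all $t\le t_N$ and $r\in[1/(2N),2/N]$.}
\]
Moreover, eventually every trial with $R>1/(2N)$ has $Q\le N^{3d}$.
\end{proposition}

\begin{proof}
Let $m\in\{h_N,h_{2N}\}$, so that $h\le m\le2h$. Let $r$ range over the $O(h)$ multiples of $1/(hN)$ in $[1/(4N),4/N]$. In almost sure statements below, the implied constants may depend on $\eta$.

\step{Step 1. An observable.} We define \emph{pairs} at time $t$. Each pair has a level and a rate.
\begin{itemize}
\item If $\kappa=8$, a pair consists of points $x,y\in H_t$ at hyperbolic distance at most $\sqrt m$. Its level is $|v_t(x)|$ and its rate is $8|Z_t(x)|^{-2}$.
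\item If $\kappa=4$, a pair consists of points $\eta(s),\eta(s')$ with $s<s'\le t$. Its level is $\log(\sqrt{t-s}/X_t^s)$ and its rate is $4(X_t^s)^{-2}$.
\end{itemize}
The level, and the rate multiplied by $dt$, do not change when the half-plane coordinate is rescaled.

Let $\rho=m^3r$, and let $\phi_z$ be as in Section~\ref{sec:lln}. Consider the pairs with level in $[2m,3m]$ whose images under $\phi_z$ lie in $B(0,mr)$ and are more than $r$ apart. Let $b^z(t)$ be the supremum of their rates, or $0$ if there are none. Let $A(z)$ be the integral of $b^z(t)/m$ over the final segment of $[\tau_\rho(z),T_z]$ whose image under $\phi_z\circ\eta$ has $d$-dimensional content $r^d$. We put $A(z)=0$ if there is no such segment or if $\Upsilon_0(z)\le\rho$.

Then $F=\min(1,A/m^2)$ is an observable at scale $\rho$. By scaling, $c(m):=m^2\langle F\rangle$ depends only on $m$ and $\kappa$.

\step{Step 2. Comparison with trials.} Let $T_z\le t_N$ and $\Upsilon_0(z)>\rho$. By (F2), during the last $2r^d$ units of $\Theta$-time before $T_z$ the curve stays within $N^{-1+o(1)}$ of $z$. On $B(z,2mr)$, Koebe's theorem shows that $\phi_z$ distorts distances and $\mu$ by a factor $1+O(m^{-2})$. So the segment in Step~1 exists and has $\Theta$-length $(1+O(m^{-2}))r^d$.

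Put $\CJ^\pm=[2m\mp h^{2/3},3m\pm h^{2/3}]$. Let $E^\pm$ be the set of times which lie in a trial with $R>(1\mp h^{-1})r$ and at which $\beta\in\CJ^\pm$. Set $\dot q=0$ outside trials. We claim that for $t$ in the segment,
\begin{equation}\label{eq:sandwich}
(1-h^{-1/3})\one_{E^-}(t)\,\dot q_t\le b^z(t)\le\big((1+h^{-1/3})\one_{E^+}(t)+e^{-\sqrt h}\big)\dot q_t .
\end{equation}

Let $t\in E^-$. The set $\eta(\CI_t)$ is connected and contains $\eta(t)$. By Lemma~\ref{lem:pocket}(iv), there are therefore two core positions in $B(\eta(t),10r)$ which are more than $(1+h^{-1})r$ apart. By Lemma~\ref{lem:two}, they form a pair with level $\beta_t+O(K^2)$ and rate $(1+O(N^{-1}))\dot q_t$. This proves the lower bound.

For the upper bound, consider a pair which contributes to $b^z(t)$. Its points are more than $(1-h^{-1}/2)r$ apart.

If $\kappa=8$, join them by a hyperbolic geodesic. Along it, Euclidean length is $\Upsilon_t$ times hyperbolic length. So within $\sqrt mN^{-3}$ of each end there is a point of the geodesic with $\Upsilon_t\ge N^{-3}$. The markers nearest to these two points are active and within hyperbolic distance $\sqrt m+1$ of $x$. Their heights are thus within $\sqrt m+1$ of the level, and their values of $Z_t$ are $(1+O(e^{-m}))Z_t(x)$. By Lemma~\ref{lem:pocket}(ii) they lie in the core of a trial. So $t\in E^+$, and the rate is at most $(1+h^{-1/3})\dot q_t$.

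If $\kappa=4$, take the first and the last active marker in $[s,s']$. Their positions are within $N^{-3}$ of the two points. Their heights are at least $-\log X_t^s\ge2m-K$. So they lie in the core of a trial with $R>(1-h^{-1})r$ and $\beta_t\ge2m-h^{2/3}$. The rate of the pair is at most $(1+N^{-1})\dot q_t$, and also at most $e^{6m+K}$. If $\beta_t>3m+h^{2/3}$, the latter is at most $e^{-\sqrt h}\dot q_t$. This proves~\eqref{eq:sandwich}.

\step{Step 3. The truncation has no effect.} Let
\[
A^\pm(u)=m^{-1}\int_{E^\pm\cap\{\Theta_t\le u\}}dq_t .
\]
We claim that $A^\pm$ increases by at most $h^{3/2}$ on any interval of length $2r^d$. Cut $[0,T+2]$ into consecutive pieces with images of diameter $1/(100N)$, and choose a marker carried by each piece which carries one. By (F2), a time interval of $\Theta$-length $2r^d$ meets $N^{o(1)}$ pieces.

If $t\in E^\pm$, then $\CI_t$ contains a whole piece adjacent to the one containing $t$. By~\eqref{eq:carry} and Lemma~\ref{lem:pocket}, the chosen marker of that piece is in the core. Its height is less than $7h$. By Lemma~\ref{lem:one}(c), each chosen marker accounts for an increase of at most $2Kh$. This proves the claim.

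The total duration of all trials is at most $N^C$, so the term $e^{-\sqrt h}$ in~\eqref{eq:sandwich} contributes at most $N^{-1}$ to $A(z)$. In particular $A(z)\le m^2$, that is, $A(z)=m^2F(z)$.

\step{Step 4. Averaging.} For $\lambda\le2r^d$, Step~3 gives
\[
\int_0^u\big(A^\pm(u')-A^\pm(u'-\lambda)\big)\,du'=\int_{u-\lambda}^uA^\pm(u')\,du'=\lambda\big(A^\pm(u)+O(h^{3/2})\big).
\]
We integrate~\eqref{eq:sandwich} over the segment, and then over $\{T_z\le t\}$ with respect to $\mu$. We apply Proposition~\ref{prop:lln} with $U=D\cap B(0,n)$ for every integer $n$, taking a union bound over $r$ and $m$. The points of $U$ with $\Upsilon_0\le\rho$ have expected mass $O(\rho^{1/2})$, so eventually they have mass at most $\rho^{1/4}$. If $a$ is small enough, we conclude that eventually, for all $t\le t_N$,
\begin{equation}\label{eq:avg}
(1-Ch^{-1/3})r^dA^-(\Theta_t)-h^{-1}\le c(m)\Theta_t\le(1+Ch^{-1/3})r^dA^+(\Theta_t)+h^{-1}.
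\end{equation}

A Brownian motion from $h$ killed at $h/2$ has expected occupation density $h$ at every level above $h$. So the contributions of successive selected trials to $A^\pm$ are i.i.d., have mean $h(1+O(h^{-1/3}))$, and have exponential tails on the scale $h$. By Bernstein's inequality, the sum of the first $k$ of them differs from its mean by more than $k+N$ with probability at most $2\exp(-c(k+N)/h^2)$. Summing over $k$, we find that eventually
\[
A^\pm(\Theta_t)=(1+O(h^{-1/3}))\,h\,\CN((1\mp h^{-1})r,t)+O(N).
\]
We insert this into~\eqref{eq:avg} and use the monotonicity of $\CN$ in $r$. For all $r\in[1/(2N),2/N]$ and $t\le t_N$, this gives
\begin{equation}\label{eq:countm}
h\,r^d\CN(r,t)=(1+O(h^{-1/3}))\,c(m)\Theta_t+O(h^{-1}).
\end{equation}

\step{Step 5. The constant.} The left side of~\eqref{eq:countm} does not depend on $m$. Taking $t=1$ and one realization of $\eta$ gives $|c(h_{2N})-c(h_N)|\le Ch_N^{-1/3}(1+c(h_N))$ for large $N$. Hence $c(h_N)=c_0+O(h_N^{-1/3})$ for some deterministic $c_0\in[0,\infty)$. This proves the estimate in the proposition.

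Eventually there are at most $KN^d/h$ trials with $R>1/(2N)$. Each has $Q>y$ with conditional probability at most $h/\sqrt y$. A union bound shows that eventually they all have $Q\le N^{3d}$.

Suppose that $c_0=0$. Then there are at most $4N^dh^{-5/4}$ such trials, and the same union bound gives $Q\le N^{2d-a}$. By Lemma~\ref{lem:link}(b), $w_{0,T}(e^{-L})\le2L^{-1/(2d-a)}$ for large $L$. Together with~\eqref{eq:disk} if $\kappa=4$, this contradicts~\eqref{eq:kms}. So $c_0>0$.
\end{proof}

\section{The coupling}\label{sec:coupling}

\subsection{Construction of the Poisson process}
Let $J=\lceil N^{2a}\rceil$ and $r_j=(1+j/J)/N$. For $0\le j\le J$, a trial at scale $N$ has \emph{type} $(N,j)$ if $R\in(r_{j-1},r_j]$. Put $\gamma_{N,j}=c_0(r_{j-1}^{-d}-r_j^{-d})\asymp N^{d-2a}$. By Proposition~\ref{prop:count}, eventually the number of trials of type $(N,j)$ which start by time $t\le t_N$ is
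\begin{equation}\label{eq:type}
h^{-1}\gamma_{N,j}\big(\Theta_t+O(N^{-20a})\big).
\end{equation}

For $j\ge1$, let $\mathcal T_{N,j}$ be the union of the trials of type $(N,j)$. Let $\widetilde{\mathcal T}_{N,j}$ be what remains of it after we remove all sets $\mathcal T_{N',j'}$ with $N'>N$ and $j'\ge1$. These sets are predictable. Define the continuous local martingales
\[
Y^{N,j}=\int\one_{\mathcal T_{N,j}}\,d\beta,\qquad\widetilde Y^{N,j}=\int\one_{\widetilde{\mathcal T}_{N,j}}\,d\beta,
\]
where $\beta$ is the height of the current leader at scale $N$.

\begin{lemma}\label{lem:pause}
Eventually, for all $1\le j\le J$ and at all times, $|Y^{N,j}-\widetilde Y^{N,j}|\le1$ and $0\le\langle Y^{N,j}\rangle-\langle\widetilde Y^{N,j}\rangle\le N^{-1}$.
\end{lemma}

\begin{proof}
Choose $C_3$ with $100aC_3\ge C_2+2$. Let $N<N'\le N^{C_3}$, and suppose that trials at scales $N$ and $N'$ have a time in common. Every active marker at scale $N$ is an active marker at scale $N'$ with the same height. The core markers at scale $N$ have height at least $h_N/4>(\log N')^{10}$. By Lemma~\ref{lem:pocket}(i), they belong to the core at scale $N'$. So the two diameters satisfy $R\le R'$. This is impossible when $R>1/N$ and $R'\le2/N'$. Thus these scales remove nothing from $\mathcal T_{N,j}$.

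By Lemmas~\ref{lem:one}(a) and~\ref{lem:pocket}(iii), the trials at scale $N'$ have total Lebesgue measure at most $(N')^Ce^{-h_{N'}}$. We sum this over $N'>N^{C_3}$ and multiply by the bound $\exp(N^{C_2+1})$ on $\dot q$. This bounds $\langle Y-\widetilde Y\rangle=\langle Y\rangle-\langle\widetilde Y\rangle$ by $N^{-1}$. Finally, a continuous local martingale leaves $[-1,1]$ before its bracket exceeds $N^{-1}$ with probability at most $2e^{-N/2}$.
\end{proof}

The sets $\widetilde{\mathcal T}_{N,j}$ are disjoint up to null sets, so the $\widetilde Y^{N,j}$ are pairwise orthogonal. By Knight's theorem \cite[Chapter~V, Section~1]{RY}, on an extension of the probability space there are \emph{independent} Brownian motions $\mathsf B^{N,j}$ with $\widetilde Y^{N,j}=\mathsf B^{N,j}(\langle\widetilde Y^{N,j}\rangle)$. Let $\mathsf S^{N,j}(y)$ be the hitting time of $-y$ by $\mathsf B^{N,j}$, and set it to $0$ for $y\le0$.

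To a jump of $\mathsf S^{N,j}$ of size $x$ at the point $y$ we associate
\[
(u,r,\ell)=(2y/\gamma_{N,j},\ r,\ x/2),
\]
where $r$ is sampled independently from the density proportional to $r^{-d-1}$ on $(r_{j-1},r_j]$. These intervals, for all $N$ and $j\ge1$, partition $(0,1]$. We add an independent Poisson process for $r>1$. The result is a Poisson process $\Pi$ with intensity~\eqref{eq:intensity}, where
\[
c_\kappa=c_0/(2\sqrt\pi).
\]

We say that a trial at scale $N$ \emph{matches} a point $(u,r,\ell)$ if $|u-\Theta_\sigma|$, $|r/R-1|$, and $|2\ell/Q-1|$ are all at most $N^{-a}$.

\begin{lemma}\label{lem:match}
Eventually the following hold.
\begin{enumerate}[(a)]
\item Every trial with $R\in((1-J^{-1})/N,2/N]$ and $Q\ge N^{2d-a}$ matches a point of $\Pi$.
\item Every point of $\Pi$ with $r\in(1/N,2/N]$, $\ell\ge N^{2d-a}$, and $u\le\Theta_T-N^{-a}$ is matched by a trial.
\end{enumerate}
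\end{lemma}

\begin{proof}
Eventually there are at most $KN^{d-2a}/h$ trials of type $(N,0)$. By a union bound, eventually none of them has $Q\ge N^{2d-a}$.

Now let $j\ge1$, drop the superscripts, and put $y_k=kh/2$. During the $k$th trial of type $(N,j)$, the martingale $Y$ travels from its first hit of $-y_{k-1}$ to its first hit of $-y_k$. By Lemma~\ref{lem:pause}, the duration $Q_k$ satisfies
\begin{equation}\label{eq:Qk}
\mathsf S(y_k-1)-\mathsf S(y_{k-1}+2)\le Q_k\le\mathsf S(y_k+2)-\mathsf S(y_{k-1}-1)+1 .
\end{equation}
By~\eqref{eq:type}, only indices with $y_k\le N^d$ occur. For all such $k$ and all $j$, the following two statements hold eventually.

First, no jump larger than $N^{2d-2a}$ lies within distance $2$ of $y_k$. Indeed, the expected number of such jumps is $O(JN^a/h)$.

Second, the jumps in $[y_{k-1}-1,y_k+2]$ other than the largest one sum to at most $N^{1.9d}$. Indeed, two jumps larger than $N^{1.8d}$ occur in one of these intervals with probability $O(JN^dh^2N^{-1.8d})$. Also, the sum of the smaller jumps in such an interval, divided by $N^{1.8d}$, has a bounded exponential moment.

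By~\eqref{eq:Qk}, if either $Q_k$ or the largest jump in $(y_{k-1},y_k]$ is at least $N^{2d-a}$, then the two differ by at most $N^{1.9d}+1$. The point associated with this jump has $|r/R-1|\le J^{-1}$. By~\eqref{eq:type}, it has $|u-\Theta_\sigma|\le N^{-a}$. This proves (a). For (b) we also need the $k$th trial to exist. This follows from~\eqref{eq:type} at $t=t_N$. Here we use that $\Theta_{t_N}\ge\Theta_T-N^{-1/2}$, which is trivial for $\kappa=8$ and follows from Lemma~\ref{lem:size}(a) and~\eqref{eq:upperTheta} for $\kappa=4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\alpha=a/100$, $\epsilon=L^{-\alpha}$, and $\epsilon_1=L^{-a/(4d)}$. For each $n$, the expected number of points of $\Pi$ with $u\le n$, $\ell\ge1$, and $r>\ell^{-1/(2d)+\alpha}$ is finite. So a.s., for large $L$,
\begin{equation}\label{eq:rmax}
r\le2L^{-1/(2d)+\alpha}\quad\text{for all points with $u\le\Theta_T+1$ and $\ell\ge L/2$.}
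\end{equation}
A relative error $O(\epsilon_1)$ in such an $r$ is therefore an absolute error $o(\epsilon L^{-1/(2d)})$. We also note that $N\le2L^{1/(2d)+\alpha}$ implies $N^{2d-a}\le L/2$ for large $L$.

\step{Step 1. Lower bound.} Let $(u,r,\ell)$ attain the maximum in the lower bound. We may assume that $r\ge\epsilon L^{-1/(2d)}$. Choose $N$ with $r\in(1/N,2/N]$. By~\eqref{eq:rmax}, $N\ge L^{1/(3d)}$. By Lemma~\ref{lem:match}(b), the point is matched by a trial. Lemma~\ref{lem:link}(a) gives an interval $I\subseteq\CI_\sigma$ with $\diam(I)\ge(1-O(\epsilon_1))r$ and $\ell(I)\ge(1-O(\epsilon_1))\ell\ge L$. By~\eqref{eq:upperTheta}, $\Theta=u+O(\epsilon_1)$ on $\CI_\sigma$. Hence $I\subseteq[s,t]$, which proves the lower bound.

\step{Step 2. Upper bound.} Let $I\subseteq[s,t]$ have $\ell(I)\ge L$ and $\diam(I)\ge\epsilon L^{-1/(2d)}$. Choose $N$ with $\diam(I)\in(1/N,2/N]$, and take the trial given by Lemma~\ref{lem:link}(b). If $R\le2/N$, we stop. Otherwise we replace $I$ by the interval given by Lemma~\ref{lem:link}(a), replace $N$ by the smaller value for which $R\in(1/N,2/N]$, and repeat.

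We check that this procedure is legitimate. As long as the current interval has $\ell(I)\ge L/2$, its diameter is small, by the uniform continuity of $\varphi$ or $\eta$. So $N$ is large enough for our lemmas to apply. The bound $Q\le N^{3d}$ of Proposition~\ref{prop:count} then forces $N\ge(L/2)^{1/(3d)}$. There are $O(\log L)$ rounds. Each round decreases the diameter and $\ell(I)$ by at most a factor $1-O(L^{-a/(3d)})$, so $\ell(I)$ stays above $L/2$. If $\kappa=8$, the intervals stay in $[0,T+1]$, since $\CI_\sigma$ has length at most $e^{K^4-h}$.

We end with a trial at a scale $N$ such that
\[
R\in((1-J^{-1})/N,2/N],\qquad R\ge(1-\epsilon_1)\diam(I),\qquad Q/2\ge(1-\epsilon_1)L,
\]
where $I$ is again the original interval. The successive intervals $\CI_\sigma$ form a chain starting from $I$, and each has diameter at most $3/N$. So~\eqref{eq:upperTheta} gives $\Theta_\sigma\in[\Theta_s-\epsilon_1,\Theta_t+\epsilon_1]$. By Lemma~\ref{lem:match}(a), the trial matches a point of $\Pi$. Together with~\eqref{eq:rmax}, this proves the upper bound.

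Finally, $w=w_{0,T}$ if $\kappa=8$. If $\kappa=4$, the bounds for $w$ follow from~\eqref{eq:disk} after we halve $\alpha$. \qed

\section{Envelopes}\label{sec:env}

\begin{proof}[Proof of Corollary~\ref{cor:gauge}]
We first prove the corresponding statements for $M(L)=M(u_1,u_2;L)$, where $0\le u_1<u_2$ are fixed. Fix $b>0$, and put $\lambda=c_\kappa(u_2-u_1)b^{-d}$. Then
\[
\p[M(L)\le b\,\omega(L)]=e^{-\lambda\psi(L)}.
\]
Let $\vartheta>1$ and $L_k=\vartheta^k$. Since $L^{1/2}\psi(L)$ is non-decreasing, $\sum_ke^{-\lambda'\psi(L_k)}$ converges if $\lambda'>\vartheta^{1/2}\lambda_\omega$ and diverges if $\lambda'<\vartheta^{-1/2}\lambda_\omega$.

\step{Step 1. The limit inferior.} Suppose that $\lambda>\vartheta\lambda_\omega$. Then the probabilities
\[
\p[M(L_{k+1})\le b\,\omega(L_k)]=\exp(-\lambda\vartheta^{-1/2}\psi(L_k))
\]
are summable. By monotonicity, a.s.\ $M(L)>b\,\omega(L)$ for all large $L$.

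Suppose that $\lambda<\lambda_\omega/\vartheta$. Let $\mathcal G_k$ be generated by $M(L_k)$ and the points of $\Pi$ with $\ell<L_k$. This is a filtration. Given $\mathcal G_k$, the point which attains $M(L_k)$ has $\ell<L_{k+1}$ with probability $1-\vartheta^{-1/2}$. Independently of this, the points with $r<M(L_k)$ and $\ell\ge L_k$ form a Poisson process with the original intensity. Therefore
\[
\p[M(L_{k+1})\le b\,\omega(L_{k+1})\mid\mathcal G_k]\ge(1-\vartheta^{-1/2})e^{-\lambda\psi(L_{k+1})}.
\]
By the conditional Borel--Cantelli lemma, these events occur infinitely often. Letting $\vartheta\downarrow1$ and varying $b$ gives $\liminf M/\omega=(c_\kappa(u_2-u_1)/\lambda_\omega)^{1/d}$.

\step{Step 2. The limit superior.} The number of points with $u\in[u_1,u_2]$, $\ell\ge1$, and $r>b\,\omega(\ell)$ is Poisson with mean $\frac\lambda2\int_1^\infty\psi(L)L^{-1}dL$. If the mean is finite, then $M(L)\le b\,\omega(L)$ for all large $L$. If it is infinite, then the opposite inequality holds along a sequence tending to $\infty$. Since $b$ is arbitrary, $\limsup M/\omega$ is $0$ or $\infty$ accordingly.

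\step{Step 3. Transfer to $\SLE$.} By~\eqref{eq:intensity}, the process $L\mapsto M(u_1,u_2;\vartheta^{\pm1}L)$ has the law of $M$ for an interval of length $\vartheta^{\mp1/2}(u_2-u_1)$. So Steps~1 and~2 apply to it, simultaneously for all rational $u_1,u_2,\vartheta$. The case $\psi(L)=\log\log L$ shows that $L^{-1/(2d)-\alpha}$ is negligible compared with each of these processes.

By Theorem~\ref{thm:main}, up to a factor $1+o(1)$, the modulus $w_{s,t}(e^{-L})$ is at least $M(u_1,u_2;\vartheta L)$ whenever $\Theta_s<u_1<u_2<\Theta_t$. It is at most $M(u_1\vee0,u_2;L/\vartheta)$ whenever $u_1<\Theta_s$ and $u_2>\Theta_t$. The same holds for $w$ when $(s,t)=(0,T)$. We let $u_1\to\Theta_s$, $u_2\to\Theta_t$, and $\vartheta\downarrow1$. This proves the corollary, and with it Theorems~\ref{thm:4} and~\ref{thm:8}.
\end{proof}

\end{document}
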